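\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{e}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
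\newcommand{\spn}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\qforal}{\quad\text{for all}\ }

\begin{document}

\title[Commutant lifting and semicrossed products]
{Isometric commutant lifting and the C*-envelope of a semicrossed product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davidson and Katsoulis proved that when an operator algebra has the Ando
property, its contractive and isometric semicrossed products by an automorphism
agree, and their C*-envelope is the crossed product of the C*-envelope.
We give a short direct proof, which applies the lifting hypothesis once and
then takes an average. No extremal coextensions, maximal dilations or
intertwining lifting theorems are involved. The proof needs only isometric
commutant lifting, and this condition is also necessary for the semicrossed
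product to imbed canonically in the crossed product.
\end{abstract}

\subjclass[2020]{47L55, 47A20, 46L05}
\keywords{semicrossed product, commutant lifting, Ando property, C*-envelope}
\maketitle

\section{Introduction}\label{S:intro}

This note concerns the passage from dilations of commutation relations to
dilations of covariance relations. The main theorem of Davidson and Katsoulis
\cite[Theorem~12.3]{DK} deals with a unital operator algebra $\A$ having the
Ando property and a completely isometric automorphism $\alpha$. It says that the
semicrossed product $\A\times_\alpha\bZ_+$ equals the isometric semicrossed
product, that it sits canonically inside $\cenv(\A)\times_\alpha\bZ_+$, and that
\[ \cenv(\A\times_\alpha\bZ_+)=\cenv(\A)\times_\alpha\bZ . \]
We prove all three assertions in Section~\ref{S:main}, using as background only
the universal properties of the C*-envelope and of the crossed product.

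\subsection*{Semicrossed products}
The universal semicrossed product of a C*-algebra goes back to Peters \cite{Pet}.
The formula above was obtained for the non-commutative disk algebras in
\cite{DKnc}. Kakariadis and Katsoulis \cite{KK} proved its analogue for the
isometric semicrossed product of an arbitrary unital operator algebra, and
handled the contractive version for tensor algebras by methods specific to that
class. The survey \cite{DFK} describes this development. More recently, Ghosh
and Sau \cite{GS} treated covariance relations for the disk algebra by classical
intertwining lifting. For the general theorem, the only earlier proof that we
know is the one in \cite{DK}.

\subsection*{Commutant lifting}
That proof draws on a good deal of theory. Fully extremal coextensions are
constructed by transfinite induction \cite[Theorem~3.5]{DK}. Isometric commutant
lifting is upgraded to a statement about maximal dilations, by means of
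injectivity of type~I von Neumann algebras and Arveson's commutant lifting
theorem \cite[Theorem~7.2]{DK}. Two intertwining lifting results are then
combined into a third \cite[Theorem~5.12, Proposition~7.6, Theorem~7.14]{DK},
which is applied infinitely often to build an isometric covariant pair.
Finally one invokes \cite[Theorem~2.6]{KK}, whose proof uses a direct limit and
a comparison of C*-covers by maximal dilations.

Our starting point is that if $(\rho,T)$ is covariant and $S$ is the unilateral
shift, then $T\otimes S$ \emph{commutes} with $\bigoplus_j\rho\circ\alpha^{-j}$.
So the hypothesis can be applied as it stands. The resulting isometry gives an
explicit formula for the Fej\'er means of $\rho\times T$ in terms of finite
corners of the regular representation, and the required norm estimate can be
read off. Of the Ando property, we use only the part called isometric commutant
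lifting (ICLT).

The individual devices are familiar. The operator $T\otimes S$ occurs at the end
of the proof in \cite{DK}, although there it is paired with $\rho^{(\infty)}$.
Untwisting an action by a regular representation is the idea behind Takai
duality, which Katsoulis and Ramsey \cite{KR} applied to semicrossed products.
The powers of an isometry in our formula are a finite substitute for the direct
limits in \cite{DK,KK}. The averaging is the usual F{\o}lner argument for crossed
products by amenable groups \cite[Section~4.2]{BO}. The last step,
Lemma~\ref{L:envelope}, is the gauge invariance argument of
\cite[Theorem~2.5]{KK}, which we give in full. Our contribution is the direct
route to the estimate in Lemma~\ref{L:estimate}.

Section~\ref{S:examples} is not needed for the proof. It shows that ICLT is
necessary, whichever automorphism is considered, and that it does not suffice
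for endomorphisms. The separate result \cite[Theorem~12.5]{DK} on endomorphisms
has different hypotheses, and is not reproved here.

\section{A Review of the Definitions}\label{S:review}

Operator algebras are unital, and a \emph{representation} is a unital completely
contractive homomorphism into the operators on a Hilbert space. The group of
completely isometric automorphisms of $\A$ is denoted by $\Aut(\A)$.

\subsection*{The C*-envelope}
Throughout, $\fA=\cenv(\A)$. This C*-algebra is generated by $\A$, and every
C*-algebra generated by a unital completely isometric copy of $\A$ maps onto
$\fA$ by a $*$-homomorphism which is the identity on $\A$ \cite{Arv,Ham}.
It follows that a $*$-homomorphism of $\fA$ which is completely isometric on $\A$
has a left inverse, and so is injective. It also follows that each
$\alpha\in\Aut(\A)$ extends to a $*$-automorphism of $\fA$, again called $\alpha$.

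The crossed product $\fA\times_\alpha\bZ$ is the universal C*-algebra generated
by $\fA$ and a unitary $\fu$ with $a\fu=\fu\alpha(a)$ for $a\in\fA$. If $\fA$ acts
faithfully on $\L$, the \emph{regular representation} on $\ell^2(\bZ,\L)$ sends
$a$ to $\diag(\alpha^j(a))_{j\in\bZ}$ and $\fu$ to the forward shift.

\subsection*{Covariant pairs}
A \emph{covariant pair} $(\rho,T)$ for $(\A,\alpha)$ is a representation $\rho$
and a contraction $T$ on the same space $\H$ satisfying
\[ \rho(a)T=T\rho(\alpha(a)) \qforal a\in\A . \]
Let $\P$ be the algebra of polynomials $p=\sum_{n\ge0}\ft^na_n$ with coefficients
in $\A$, subject to $a\ft=\ft\alpha(a)$. Put
\[
 (\rho\times T)(p)=\sum_n T^n\rho(a_n) \qand
 p(\fu)=\sum_n\fu^na_n\in\fA\times_\alpha\bZ .
\]
Taking the supremum of $\|(\rho\times T)(p)\|$ over all covariant pairs, at each
matrix level, and completing, one obtains the \emph{semicrossed product}
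$\A\times_\alpha\bZ_+$. If only the pairs with $\rho$ completely isometric and
$T$ isometric are allowed, the result is the \emph{isometric semicrossed product}
$\A\times_\alpha^{is}\bZ_+$.

A pair $(\sigma,V)$ on $\K\supset\H$ is a \emph{coextension} of $(\rho,T)$ if
$P_\H V=TP_\H$ and $P_\H\sigma(a)=\rho(a)P_\H$ for $a\in\A$. In that case
\begin{equation}\label{E:dilate}
 P_\H V^n\sigma(a)|_\H=T^n\rho(a) \qforal a\in\A \text{ and } n\ge0 .
\end{equation}

\begin{defn}[{\cite[Section~7]{DK}}]
The algebra $\A$ has \emph{isometric commutant lifting} (ICLT) if every pair
consisting of a representation and a contraction commuting with its range has a
coextension $(\sigma,V)$, where $\sigma$ is a representation and $V$ is an
isometry commuting with $\sigma(\A)$.
\end{defn}

The \emph{Ando property} \cite[Definition~7.7]{DK} is the same condition with the
additional demand that the coextension $\sigma$ be fully extremal. So it implies
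ICLT by definition. The additional demand will play no role.

\section{Untwisting Covariance Relations}\label{S:main}

The following statement contains Theorems~12.2 and 12.3 of \cite{DK}.

\begin{thm}\label{T:main}
Let $\A$ be a unital operator algebra with ICLT, for instance one with the Ando
property, and let $\alpha\in\Aut(\A)$. Then
\[ \A\times_\alpha\bZ_+=\A\times_\alpha^{is}\bZ_+ , \]
the canonical map of this algebra into $\cenv(\A)\times_\alpha\bZ_+$ is
completely isometric, and
\[ \cenv(\A\times_\alpha\bZ_+)=\cenv(\A)\times_\alpha\bZ . \]
\end{thm}

Let $\B$ be the closure of $\{p(\fu):p\in\P\}$ in $\fA\times_\alpha\bZ$.
The first lemma will identify the semicrossed product with $\B$, and the second
computes the C*-envelope of $\B$.

\begin{lem}\label{L:estimate}
Suppose that $\A$ has ICLT, and let $(\rho,T)$ be a covariant pair for
$(\A,\alpha)$ on $\H$. Then the map $p(\fu)\mapsto(\rho\times T)(p)$ is well
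defined and completely contractive.
\end{lem}

\begin{proof}
Let $\tilde\H=\bigoplus_{j\ge1}\H$, and let $J_j$ be the inclusion of the $j$th
summand. Define a representation $\tilde\rho$ and a contraction $X$ on
$\tilde\H$ by
\[ \tilde\rho(a)J_j=J_j\,\rho(\alpha^{-j}(a)) \qand XJ_j=J_{j+1}T . \]
They commute, because covariance gives
\[
 \tilde\rho(a)XJ_j=J_{j+1}\,\rho(\alpha^{-j-1}(a))T
 =J_{j+1}T\rho(\alpha^{-j}(a))=X\tilde\rho(a)J_j .
\]
By ICLT, $(\tilde\rho,X)$ has a coextension $(\sigma,V)$ on
$\K\supset\tilde\H$ in which $V$ is an isometry commuting with $\sigma(\A)$.

Fix $N\ge1$, and consider the isometries $R_j=V^{N-j}J_j:\H\to\K$ for
$1\le j\le N$. If $n\ge0$ and $j+n\le N$, then
\begin{equation}\label{E:key}
\begin{aligned}
 R_{j+n}^*\,\sigma(\alpha^j(a))\,R_j
 &=J_{j+n}^*\,V^n\sigma(\alpha^j(a))\,J_j \\
 &=J_{j+n}^*\,X^n\tilde\rho(\alpha^j(a))\,J_j = T^n\rho(a) .
\end{aligned}
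\end{equation}
The first equality holds because $V$ commutes with $\sigma(\A)$ and $V^*V=I$.
The second is \eqref{E:dilate} for the pair $(\tilde\rho,X)$.

Let $\Phi_N$ be the compression of the regular representation to the coordinates
$1,\dots,N$. The matrix $\Phi_N(\fu^na)$ has $\alpha^j(a)$ in position $(j+n,j)$
for $1\le j\le N-n$, and zeros elsewhere. In particular, $\Phi_N$ is a complete
contraction of $\B$ into $\fM_N(\A)$. The operator
\[ R:\H\to\K^{(N)},\qquad Rh=N^{-1/2}(R_1h,\dots,R_Nh), \]
is an isometry. Hence
\[ \Psi_N(b)=R^*\,(\id_{\fM_N}\otimes\,\sigma)(\Phi_N(b))\,R \]
defines a complete contraction on $\B$. For $N>n$, equation \eqref{E:key} yields
\[
 \Psi_N(\fu^na)=\frac1N\sum_{j=1}^{N-n}R_{j+n}^*\,\sigma(\alpha^j(a))\,R_j
 =\Big(1-\frac nN\Big)T^n\rho(a) .
\]
Thus $\Psi_N(p(\fu))$ converges in norm to $(\rho\times T)(p)$ for every
$p\in\P$. A pointwise limit of complete contractions is a complete contraction.
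\end{proof}

\begin{lem}\label{L:envelope}
For any $\A$ and any $\alpha\in\Aut(\A)$, we have
$\cenv(\B)=\fA\times_\alpha\bZ$.
\end{lem}

\begin{proof}
Since $\B$ generates $\fA\times_\alpha\bZ$, there is a $*$-homomorphism $q$ of
$\fA\times_\alpha\bZ$ onto $\cenv(\B)$ which is the identity on $\B$. It is
completely isometric on $\A$, and therefore injective on $\fA$.

For $z\in\bT$, let $\gamma_z$ be the automorphism of $\fA\times_\alpha\bZ$ which
fixes $\fA$ pointwise and sends $\fu$ to $z\fu$. It maps $\B$ onto $\B$, so
$\gamma_z|_\B$ extends to an automorphism $\gamma_z'$ of $\cenv(\B)$. The
$*$-homomorphisms $q\gamma_z$ and $\gamma_z'q$ agree on $\B$, and hence
everywhere. So $\ker q$ is invariant under each $\gamma_z$.

Now let $x\in\ker q$, and set $y=\int_\bT\gamma_z(x^*x)\,dm(z)$, where $m$ is
Haar measure. Then $y\in\ker q$. Also $y\in\fA$, since averaging takes each
Laurent polynomial $\sum\fu^na_n$ over $\fA$ to $a_0$, and these polynomials are
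dense. Therefore $y=0$. The integrand is positive and continuous, so it vanishes
identically. Taking $z=1$ gives $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $p$ be a square matrix over $\P$. Its norm in each of the algebras
\[ \A\times_\alpha\bZ_+,\qquad \A\times_\alpha^{is}\bZ_+ \qand \fA\times_\alpha\bZ_+ \]
is the supremum of $\|(\rho\times T)(p)\|$ over some class of covariant pairs for
$(\A,\alpha)$. (In the third case, restrict the representations of $\fA$ to
$\A$.) By Lemma~\ref{L:estimate}, all three norms are at most $\|p(\fu)\|$.
On the other hand, if $\Pi$ is a faithful unital $*$-representation of
$\fA\times_\alpha\bZ$, then $(\Pi|_\A,\Pi(\fu))$ belongs to all three classes.
So all three norms equal $\|p(\fu)\|$. This proves the first two assertions, and
identifies $\A\times_\alpha\bZ_+$ with $\B$. Lemma~\ref{L:envelope} gives the third.
\end{proof}

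The dilation theorem \cite[Corollary~12.4]{DK} follows in the standard way.

\begin{cor}\label{C:dilate}
Suppose that $\A$ has ICLT and $\alpha\in\Aut(\A)$, and let $(\rho,T)$ be a
covariant pair on $\H$. Then there is a covariant pair $(\pi,U)$ for
$(\cenv(\A),\alpha)$, with $\pi$ a $*$-representation and $U$ unitary, such that
\[ P_\H U^n\pi(a)|_\H=T^n\rho(a) \qforal a\in\A \text{ and } n\ge0 . \]
Also $(\rho,T)$ coextends to a covariant pair $(\sigma,V)$ with $V$ isometric.
\end{cor}

\begin{proof}
By Lemma~\ref{L:estimate}, $\rho\times T$ determines a representation $\theta$ of
$\B$. Arveson's dilation theorem \cite{Arv} says that a representation of a unital
subalgebra of a C*-algebra is a compression of a $*$-representation of that
C*-algebra. So $\theta(b)=P_\H\Pi(b)|_\H$ for a $*$-representation $\Pi$ of
$\fA\times_\alpha\bZ$. Take $\pi=\Pi|_\fA$ and $U=\Pi(\fu)$. For $b,c\in\B$ and
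$h\in\H$,
\[ P_\H\Pi(b)\Pi(c)h=\theta(bc)h=\theta(b)P_\H\Pi(c)h . \]
Hence the restriction of $(\pi|_\A,U)$ to the closed span of $\Pi(\B)\H$ is a
coextension of the required kind.
\end{proof}

\section{A Converse and Two Examples}\label{S:examples}

Say that $(\A,\alpha)$ \emph{imbeds} if $p\mapsto p(\fu)$ is a complete isometry
of $\A\times_\alpha\bZ_+$ into $\fA\times_\alpha\bZ$. This is equivalent to the
conclusion of Lemma~\ref{L:estimate} for all covariant pairs, and it is all that
the proof of Corollary~\ref{C:dilate} uses. It turns out not to depend on the
automorphism.

\begin{prop}\label{P:converse}
For a unital operator algebra $\A$, these conditions are equivalent.
\begin{enumerate}
\item[(i)] $\A$ has ICLT.
\item[(ii)] $(\A,\beta)$ imbeds for some $\beta\in\Aut(\A)$.
\item[(iii)] $(\A,\alpha)$ imbeds for every $\alpha\in\Aut(\A)$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{L:estimate} shows that (i) implies (ii). The proof of
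Corollary~\ref{C:dilate} with $\alpha=\id$ shows that (iii) implies (i).

Assume (ii), and let $(\rho,T)$ be covariant for $\alpha$. In the proof of
Lemma~\ref{L:estimate}, define instead
\[ \tilde\rho(a)J_j=J_j\,\rho(\alpha^{-j}\beta^j(a)) . \]
Then $(\tilde\rho,X)$ is covariant for $\beta$. By the proof of
Corollary~\ref{C:dilate}, it coextends to a pair $(\sigma,V)$ which is covariant
for $\beta$, with $V$ isometric. In place of \eqref{E:key} we obtain
\[
 R_{j+n}^*\,\sigma(\beta^{-N}\alpha^j(a))\,R_j
 =J_{j+n}^*\,V^n\sigma(\beta^{-j}\alpha^j(a))\,J_j=T^n\rho(a) .
\]
Replace $\sigma$ by $\sigma\circ\beta^{-N}$ in the definition of $\Psi_N$.
The rest of the proof is unchanged, and gives (iii).
\end{proof}

\begin{eg}
By Ando's theorem \cite{Ando}, any two commuting contractions determine a
representation of the bidisk algebra $\mathrm{A}(\bD^2)$. Since von Neumann's
inequality fails for three commuting contractions \cite{Var}, the system
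$(\mathrm{A}(\bD^2),\id)$ does not imbed. This was observed in \cite{DKnc};
see also \cite[Remark~2.8]{KK}. By Proposition~\ref{P:converse}, the imbedding
fails for every automorphism of $\mathrm{A}(\bD^2)$.
\end{eg}

The proof of Lemma~\ref{L:estimate} uses $\alpha^{-1}$, although the definitions
of the semicrossed product and of $p(\fu)$ make sense for any automorphism
$\alpha$ of $\fA$ with $\alpha(\A)\subset\A$. The next example shows that the
lemma is false in that generality.

\begin{eg}
Let $\T\subset\fM_3$ be the lower triangular matrices, and let
\[ \V=\spn\{E_{11},E_{22},E_{33},E_{21},E_{31}\}\subset\T . \]
Let $\fA$ consist of the sequences $x=(x_k)_{k\in\bZ}$ in $\fM_3$ which converge
to a scalar as $|k|\to\infty$, and put
\[ \A=\{x\in\fA: x_k\in\T \text{ for } k\le0,\ \ x_k\in\V \text{ for } k\ge1\} . \]
Write $E^k_{ij}$ for the matrix units in coordinate $k$. The algebra $\A$
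generates $\fA$, and every non-zero ideal of $\fA$ contains some
$E^k_{11}\in\A$. So $\fA=\cenv(\A)$. The automorphism $\alpha(x)_k=x_{k+1}$ of
$\fA$ maps $\A$ into itself.

Both $\T$ and $\V$ are incidence algebras generated by directed trees, and such
algebras have ICLT \cite{DPP}. The central projections of $\A$ split any
representation into representations of $\T$ and $\V$ and a multiple of the
character at infinity. They split any commuting contraction as well.
Hence $\A$ has ICLT.

Let $\H$ have orthonormal basis $e_1,e_2,e_3,f_2,f_3$. Let $\rho(x)$ act as $x_1$
on $\bC^3=\spn\{e_1,e_2,e_3\}$, let $T$ vanish there, and set
\[ \rho(x)f_i=(x_0)_{ii}f_i \qand Tf_i=e_i \quad\text{for } i=2,3 . \]
This pair is covariant, since $x_1e_i=(x_1)_{ii}e_i$ for $x_1\in\V$ and $i=2,3$.
If $(\A,\alpha)$ imbeds, then $(\rho,T)$ has a dilation $(\pi,U)$ as in
Corollary~\ref{C:dilate}. A contraction $C$ with $\langle C\xi,\eta\rangle=1$ for
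unit vectors $\xi,\eta$ satisfies $C\xi=\eta$ and $C^*\eta=\xi$. Therefore
$Uf_i=e_i$ for $i=2,3$, and
\[ \pi(E^1_{32})e_2=\pi(E^1_{31})\pi(E^1_{21})^*e_2=e_3 . \]
As $E^0_{32}=\alpha(E^1_{32})$ belongs to $\A$, we reach the contradiction
\[
 0=\langle\rho(E^0_{32})f_2,f_3\rangle
 =\langle U^*\pi(E^1_{32})Uf_2,f_3\rangle=1 .
\]
\end{eg}

\end{document}
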